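\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{The Limits of Seeded Higgs Vacuum Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the action of all Euclidean bounces on a Schwarzschild background, for a general potential and any seed mass, with no assumption of spherical symmetry or time independence. We begin with thin walls, and prove that the static spherical bubble has the least action for all seeds below an explicit mass. For walls of any thickness we then show that the tunneling exponent lies between $\frac37\min(B_3,B_4)$ and $\min(B_3,B_4)$. Here $B_4$ is the flat vacuum exponent and $B_3$ is the flat thermal exponent at the Hawking temperature. The upper value is approached for both light and heavy seeds. For the Higgs potentials and seed masses where Gregory and Moss find rapid decay, this fixes the exponent analytically to within two units. If the thermal Higgs mass is included, no bounce of any shape competes with evaporation.
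\end{abstract}

\section{Introduction}

The measured Higgs and top masses indicate that the Higgs self-coupling turns negative at high energy, so our vacuum may be only metastable \cite{Degrassi}. Its decay rate has the form $\Gamma\propto e^{-B}$, and in flat space two exponents are standard. At zero temperature we have the action $B_4$ of Coleman's $O(4)$ bounce \cite{Coleman}. At a high temperature $T$ we have $B_3=S_3/T$, where $S_3$ is the energy of the critical bubble \cite{Linde}. Both are found from ordinary differential equations. This is legitimate because Coleman, Glaser and Martin (CGM) proved that less symmetric solutions cannot do better \cite{CGM}.

A black hole is a natural impurity on which a bubble might form \cite{Hiscock,Arnold,GMW}. Gregory and Moss \cite{GM}, reviewing work with Burda and Withers \cite{GMW,BGM}, evaluate the action of static, spherical instantons, numerically in the case of the Higgs potential. For a seed of mass $M$ they compare decay with Hawking evaporation through
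\be
\frac{\Gamma_D}{\Gamma_H}\approx 40\,\frac{M^2}{M_p^2}\sqrt B\,e^{-B},
\label{branch}
\ee
where $M_p^2=1/8\pi G$. Decay is found to win at $M\sim10^5$--$10^9M_p$ \cite{BGM}.

Later work has changed this picture in two ways. First, the instantons describe a hole in equilibrium with a heat bath \cite{Arnold,MY}, so a thermal mass belongs in the potential \cite{Hayashi,Strumia}. Strumia \cite{Strumia} argued from scale invariance that the exponent is then of order $1/|\lambda|$, and confirmed this for the static spherical solution. Second, the symmetry assumption can fail. Briaud, Shkerin and Sibiryakov \cite{BSS} showed that the static bubble has only one spherical negative mode, but left open both disconnected time dependent solutions and aspherical ones. Gorbunov, Levkov and Maslov \cite{GLM} have now found numerically, in a quartic model, that aspherical bubbles take over above a critical mass.

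Thus the CGM theorem is false around a black hole, and a calculation within an Ansatz gives only an upper bound on the exponent. For spherical bubbles, the barrier has been found to drop by a factor of order one \cite{Arnold,Tetradis}, and in flat space general lower bounds are known \cite{CGM,ST}. We know of no lower bound that covers all seeded bounces. How much can a black hole gain from a bubble that nobody has yet constructed? Here we show that for every seed mass
\be
\max_{K>0}\left[K-\frac{11K^2}{24B_4}-\frac{4K^3}{27B_3^2}\right]\;\le\;B\;\le\;\min(B_3,B_4),
\label{main}
\ee
with $B_3$ taken at the Hawking temperature, and that no bounce has action below $B$. As in \cite{Strumia,BSS,GLM}, the metric is held fixed, which is appropriate for sub-Planckian fields and $M\gg M_p$. In this limit the horizon area formula of \cite{GM} reduces to the scalar action used below \cite{Strumia}.

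\section{Thin Wall Bubbles}

We use units in which $r_h=2GM=1$. The background is
\be
ds^2=f\,d\tau^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac1r,
\ee
with $\tau$ of period $\beta=1/T=4\pi$. It is complete and Ricci flat, and has positive injectivity radius. The centred region $E_R=\{r<R\}$ has four-volume $16\pi^2v(R)$ and boundary area $16\pi^2A(R)$, where
\be
v=\frac{r^3-1}{3},\qquad A=r^2\sqrt f,\qquad H\equiv\frac{dA}{dv}=\frac{4r-3}{2A}.
\ee
The mean curvature $H$ falls monotonically from infinity to zero, since $H'$ has the sign of $-8(r-1)^2-1$.

A region $E$ of true vacuum, with wall tension $\sigma$ and vacuum energy difference ${\cal E}$, has action $S=\sigma|\partial E|-{\cal E}|E|$. The static spherical instanton is $E_R$ with $H(R)={\cal E}/\sigma$. To compare it with all other instantons we need a scaling argument and an isoperimetric inequality.

\paragraph{Scaling.}
The volume element is $d\tau\,dv\,d\Omega$, which suggests dilating $v$ in place of the flat dilation used by CGM. For any function $\phi$ and $s>0$, set $\phi_s(\tau,v,\Omega)=\phi(\tau,v/s,\Omega)$. Volumes are multiplied by $s$, and $\int|\nabla\phi_s|^2=\int Q_s\,d\tau\,dv\,d\Omega$ with
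\be
Q_s=\frac{r^3+r^2+r}{3v}(\partial_\tau\phi)^2+\frac{r-r^{-2}}{3v}|\nabla_\Omega\phi|^2
+\frac{3v\,(\partial_v\phi)^2}{r^{-1}+r^{-2}+r^{-3}},\qquad r=(1+3sv)^{1/3}.
\label{Q}
\ee
The functions $r$, $r^2$, $r^3$ and $-r^{-2}$ are increasing and concave in $s$. Also $(\sum x_i^{-1})^{-1}$ is increasing and concave in positive arguments $x_i$. Hence all three coefficients in (\ref{Q}) are positive, increasing and concave in $s$. They are analytic and not affine, so the concavity is strict.

If $\partial E$ is a regular zero set of $\phi$, the dilated wall has area $\int\delta(\phi)\sqrt{sQ_s}\,d\tau\,dv\,d\Omega$. A geometric mean of positive concave functions is concave, so the action is concave in $s$. A stationary point of a concave function is a maximum. Therefore \emph{dilating a thin wall instanton can never raise its action.}

\paragraph{Large bubbles.}
Let $16\pi^2I(v)$ be the infimum of $|\partial E|$ over all regions of volume $16\pi^2v$. We claim that
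\be
I(v(R))=A(R)\qquad\text{whenever}\qquad H(R)\le\frac{16}{27}.
\label{iso}
\ee
Since $H(3)>16/27>H(25/8)$, the condition implies $R>3$, and it holds for all $R\ge25/8$.

The method is the one Bray used for the spatial Schwarzschild slice \cite{Bray}: we map to a model space while controlling areas and volumes. Our model is flat $S^1\times\mathbb R^3$, with circle length $L$. Pedrosa and Ritor\'e proved that its isoperimetric regions are round balls or tubes $S^1\times\{|x|<y\}$ \cite{PR}. A ball has $({\rm area})^4=128\pi^2({\rm volume})^3$, and a tube has area $4\pi y^2L$ and volume $4\pi y^3L/3$. The tube is therefore optimal whenever
\be
y\ge\frac{27L}{32\pi}.
\label{tube}
\ee

To build the map, consider
\be
k(r)\equiv\frac{d(A^{3/2})}{d(r^3)}=\tfrac12H\sqrt A=f^{-1/4}\left(1-\frac3{4r}\right).
\ee
Both $k'$ and $f-(1-\frac3{4r})^2$ have the sign of $8r-9$. Thus for $r\ge9/8$,
\be
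A^{3/2}\ \text{is convex in}\ r^3,\qquad k(r)\le f^{1/4},\qquad A'\le2r.
\label{facts}
\ee
From now on $k$ means $k(R)$. Put
\be
q=\frac{R^3}{4R-3}\ge R,\qquad r_b^3=\frac{q}{1-k^2},\qquad r_a^2=(1-k^2)\,r_b^2,
\ee
and define
\be
y(r)=\begin{cases}(r^2-r_a^2)^{1/2},& r_a\le r\le r_b,\\[2pt] \left[k(r^3-q)\right]^{1/3},& r\ge r_b.\end{cases}
\ee
The two branches have the same value $kr_b$ and the same slope at $r_b$. The function $k(r^3-q)$ is the tangent line to $A^{3/2}$, regarded as a function of $r^3$, at $R$. It is at least $k^3r^3$ precisely when $r\ge r_b$. Since $\sqrt{A(R)}=Rf(R)^{1/4}\ge kR$, it follows that $r_b\le R$. We also have $r_b^3>3$, and
\be
r_a^6=(1-k^2)q^2\ge\left(1-\sqrt{f(R)}\right)R^2\ge R/2>1 .
\ee

For all $r>r_a$ we now have
\be
y^2\le A,\qquad yy'\le r,\qquad y^2y'\le kr^2.
\label{three}
\ee
On the inner branch the second relation is an equality, and the third follows from $y\le kr$. On the outer branch the third is an equality, and the second follows from $y\ge kr$. The first holds on the outer branch by convexity, with equality at $R$. It extends inwards as far as $\max(r_a,9/8)$, because there $(A-y^2)'=A'-2r\le0$. For any remaining $r<9/8$ we use $y^2<r^2-1\le A$, where the last step is equivalent to $r^2\le r+1$.

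Now take $L=4\pi k$, and let $\Psi$ send $(\tau,r,\Omega)$ to the point of $S^1\times\mathbb R^3$ with circle coordinate $k\tau$, radius $y(r)$ and direction $\Omega$. This is a $C^1$ diffeomorphism from $\{r>r_a\}$ onto the complement of the central circle, which carries no three-area. By $\Psi E$ we mean the image of $E\cap\{r>r_a\}$. The principal stretches are $k/\sqrt f$, $\sqrt f\,y'$ and $y/r$ (twice). Three-areas are stretched by at most the largest product of three of these, that is, by the largest of
\be
\frac{ky^2}{A},\qquad\frac{kyy'}{r},\qquad\frac{\sqrt f\,y^2y'}{r^2}.
\ee
By (\ref{three}) none exceeds $k$, so $|\partial\Psi E|\le k|\partial E|$.

The volume Jacobian is $j=ky^2y'/r^2$, which we extend by zero to $r\le r_a$. The deficit $k^2-j$ is non-negative and vanishes outside $E_R$. Hence, if $|E|=|E_R|$,
\be
|\Psi E|=k^2|E|-\int_E(k^2-j)\;\ge\;k^2|E_R|-\int_{E_R}(k^2-j)=|\Psi E_R|.
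\ee
The region $\Psi E_R$ is a tube of radius $\sqrt{A(R)}=2k/H(R)$. For this tube, (\ref{tube}) is exactly the condition $H(R)\le16/27$. It and all larger tubes are then optimal, so
\be
k|\partial E|\ge|\partial\Psi E|\ge4\pi A(R)L=k|\partial E_R|.
\ee
This proves (\ref{iso}).

The thin wall problem for light seeds is now solved. Suppose ${\cal E}/\sigma\le16/27$, and let $H(R)={\cal E}/\sigma$. Dilate any instanton until its volume equals $|E_R|$. Its action has not increased, and by (\ref{iso}) it is still at least that of $E_R$. Restoring units, \emph{the static spherical bubble has the least action of all thin wall instantons, of any shape or time dependence, provided}
\be
GM\le\frac{8\sigma}{27{\cal E}}.
\label{thin}
\ee

\paragraph{Small bubbles.}
Very small centred regions are not optimal, since a round ball beats a thin shell wrapped on the horizon. Here we use a general theorem \cite[Theorem 1.1]{APPS}. On a complete $n$-manifold with non-negative Ricci curvature, whose unit balls have volume bounded away from zero, the isoperimetric profile raised to the power $n/(n-1)$ is concave. Thus $I^{4/3}/v$ is non-increasing. At $R=25/8$ we have
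\be
v=v_1\equiv\frac{15113}{1536}<9.84,\qquad I^2=A^2=\frac{265625}{4096}>64.8,
\ee
so that $I^4/8v^3>6/11$ there. Altogether,
\be
I^4\ge\frac{8v^3}{\alpha}\quad(v\le v_1),\qquad I=A\quad(v\ge v_1),\qquad\alpha\equiv\frac{11}6.
\label{profile}
\ee

\section{Thick Wall Bubbles}

The Higgs potential has no thin wall limit, so we turn to the full action
\be
S=K+U,\qquad K=\tfrac12\int|\nabla\phi|^2,\qquad U=\int V(\phi).
\ee
We take $V$ to be $C^1$ and even, with $V(0)=0$. It is to be non-decreasing in $|\phi|$ near zero, negative somewhere, and bounded below by $-\Lambda\phi^4/4$ for some $\Lambda$. A potential given for $\phi\ge0$ is extended evenly. The bounds also apply to a multiplet with potential $V(|\phi|)$, since $|\nabla|\phi||\le|\nabla\phi|$.

Fields are bounded and vanish at infinity, with $K$ and $\int|V|$ finite. A bounce is any non-zero regular solution in this class. We define the exponent $B$ as the height of the lowest pass out of the false vacuum,
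\be
B=\inf_{\rm paths}\ \max_{\phi\,\in\,{\rm path}}S[\phi].
\label{pass}
\ee
The paths run from $\phi=0$ to negative action, with $\nabla\phi$ continuous in $L^2$ and $V(\phi)$ continuous in $L^1$. This definition still makes sense when the best bubble shrinks to a point, as happens in \cite{GLM}. The flat exponents have the CGM form
\be
B_4=\inf\frac{K_4^2}{4|U_4|},\qquad S_3^2=\inf\frac{4K_3^3}{27|U_3|},\qquad B_3=\beta S_3,
\label{flat}
\ee
where $K_n$ and $U_n$ are the integrals on $\mathbb R^n$, and the infima are over fields with $U_n<0$. They are positive by the Sobolev inequalities. When attained, they are the actions of the usual spherical solutions \cite{CGM}.

\paragraph{No bounce lies below the pass.}
By (\ref{Q}), $S[\phi_s]=K[\phi_s]+sU[\phi]$ is strictly concave in $s$. For a bounce it is stationary at $s=1$. Indeed, the dilation is generated by the smooth vector field $v\partial_v$, so the field equation reduces $dS/ds$ to a boundary term at large $R$. That term is bounded by a constant times $R\int_{r=R}(|\nabla\phi|^2+|V|)$, which tends to zero along a sequence of radii by integrability. Differentiation under the integral is allowed because $0\le s\,\partial_sQ_s\le Q_s$. Hence
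\be
S[\phi_s]\le S[\phi]\quad\text{for all }s,\qquad S[\phi_s]\to-\infty\quad\text{as }s\to\infty.
\label{maxs}
\ee
Now build a path by raising the amplitude linearly from $0$ to $\phi_{s_0}$, and then increasing $s$. On the first leg, $S\le K[\phi_{s_0}]+O(s_0)\le S[\phi]+O(s_0)$. Letting $s_0\to0$ shows that \emph{every bounce has $S[\phi]\ge B$.} In particular, a bounce at the height of the pass has the least action.

\paragraph{The lower bound.}
For any field $\phi$, let $u(v)$ be its decreasing rearrangement, so that $|\phi|$ and $u$ exceed each level on sets of equal volume. On a level surface, the Cauchy--Schwarz inequality gives $({\rm area})^2\le\oint|\nabla\phi|\oint|\nabla\phi|^{-1}$. The coarea formula then gives the usual P\'olya--Szeg\H{o} relations
\be
K\ge8\pi^2\int_0^\infty I(v)^2u'(v)^2dv,\qquad U=16\pi^2\int_0^\infty V(u)\,dv.
\label{PS}
\ee

The profile $I$ is four dimensional at small volume and three dimensional at large volume. To separate the two, introduce a radius $t$ through
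\be
v=\frac{t^3}3+\frac{\alpha t^2}2.
\ee
Up to normalisation, $t$ is the radial coordinate of Taub--NUT space in the form used by Gibbons and Hawking \cite{GH}. We claim that
\be
I^2\ge t^3(t+\alpha).
\label{TN}
\ee
For $v\le v_1$ this follows from (\ref{profile}), because
\be
8v^3=t^6\left(\alpha+\tfrac23t\right)^3\ge\alpha\,t^6(\alpha+t)^2.
\label{cube}
\ee
For $v\ge v_1$ we have $t>2$, and so $r^3=1+t^2(t+\frac{11}4)\ge(t+\frac23)^3$. Then
\be
I^2=r^3(r-1)\ge t^2\left(t+\tfrac{11}4\right)\left(t-\tfrac13\right)=t^3(t+\alpha)+\frac{t^2(7t-11)}{12},
\ee
which completes the proof of (\ref{TN}).

Regard $u$ as a radial function on flat $\mathbb R^3$, with $|x|=t$. Since $dv=t(t+\alpha)dt$, equations (\ref{PS}) and (\ref{TN}) give
\be
K\ge\beta K_3[u],\qquad U=\beta U_3[u]+16\pi^2\alpha\int_0^\infty V(u)\,t\,dt.
\ee
Next set $t=\rho^2/4\alpha$, and regard $\psi(\rho)=u(t)$ as a radial function on flat $\mathbb R^4$. Substitution gives
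\be
\beta K_3[u]=\frac{K_4[\psi]}{\alpha},\qquad16\pi^2\alpha\int_0^\infty V(u)\,t\,dt=\frac{U_4[\psi]}{\alpha}.
\ee
The potential term has split exactly into a flat three dimensional piece and a flat four dimensional piece, both controlled by the same kinetic integral. By (\ref{flat}), $U_3\ge-4K_3^3/27S_3^2$ and $U_4\ge-K_4^2/4B_4$. Therefore every field on the black hole background obeys
\be
S[\phi]\ge h(K)\equiv K-\frac{\alpha K^2}{4B_4}-\frac{4K^3}{27B_3^2}.
\label{h}
\ee
The function $h$ rises from zero to a single maximum and then falls. A path in (\ref{pass}) starts at $K=0$ and ends where $h(K)<0$, so it must cross this maximum. This is the lower bound in (\ref{main}).

\paragraph{The upper bound.}
In (\ref{flat}) it suffices to use radial, decreasing trial functions of compact support. Take one on $\mathbb R^3$, and read $(r,\Omega)$ as polar coordinates for $x\in\mathbb R^3$. Consider the static path $u((x-x_0)/\ell)$ for $0<\ell\le\ell_{\max}$, with $\ell_{\max}$ large and $x_0$ so far out that the support misses the hole. The volume element is the flat one and $f\le1$. Hence $S\le\beta(\ell K_3+\ell^3U_3)$, and maximising over $\ell$ gives $B\le B_3$.

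Now take a trial function $\psi(x/\ell)$ on $\mathbb R^4$, and replace its superlevel sets by concentric geodesic balls of the same volumes. This leaves $U$ unchanged. The background is Ricci flat, so by the Bishop--Gromov theorem a ball of radius $\rho$ and volume ${\cal V}$ has ${\cal V}\le\pi^2\rho^4/2$ and area at most $4{\cal V}/\rho$. Its area is thus at most that of the flat ball of equal volume. Therefore $K=\frac12\int({\rm area})^2(d\phi/d{\cal V})^2d{\cal V}$ is at most its flat value. Hence $S\le\ell^2K_4+\ell^4U_4$, which gives $B\le B_4$ and completes the proof of (\ref{main}).

\paragraph{How sharp are the bounds?}
Evaluating $h$ at $K=\frac45\min(B_3,B_4)$ and at $K=\frac32B_3$ gives, respectively,
\be
B>\tfrac37\min(B_3,B_4),\qquad\qquad B\ge B_3-\frac{33}{32}\,\frac{B_3^2}{B_4}.
\label{simple}
\ee
The constant $3/7$ cannot be raised above $0.57$. To see this, take the thin wall values $B_3=64\pi^2\sigma^3/3{\cal E}^2$ and $B_4=27\pi^2\sigma^4/2{\cal E}^3$, which agree when ${\cal E}/\sigma=81/128$. The path of centred regions then peaks at $R\approx2.89$, with action $16\pi^2(\sigma A-{\cal E}v)\approx0.563B_3$.

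For a fixed potential, $B_4$ is constant and $B_3=MS_3/M_p^2$. The second inequality in (\ref{simple}) shows that $B/B_3\to1$ for light seeds.

For heavy seeds, $B\to B_4$. On a complete manifold with Ricci curvature bounded below and positive injectivity radius, the flat isoperimetric constant is approached uniformly at small volume \cite{Hebey}. So for any $\alpha'>1$ we have $I^4\ge8v^3/\alpha'$ below some volume. Above that volume, (\ref{profile}) gives $I^3\ge9v^2/\sqrt a$ for some large constant $a$. Now define $t$ by $v=at^3/3+\alpha't^2/2$, and put $J^2=t^3(at+\alpha')$. As in (\ref{cube}), $J^4\le8v^3/\alpha'$. Also $9v^2\ge t^4(at+\alpha')^2\ge\sqrt a\,J^3$. Hence $I\ge J$ everywhere. The derivation of (\ref{h}) then goes through with $\alpha'$ in place of $\alpha$ and the cubic term multiplied by $a$. Taking $K=2B_4/\alpha'$ gives $B\ge B_4/\alpha'-O(B_3^{-2})$, and we may let $M\to\infty$ and then $\alpha'\to1$.

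\paragraph{The static spherical Ansatz.}
There is also a thick wall counterpart of (\ref{thin}). Let $B_{\rm sph}$ be given by (\ref{pass}) restricted to static spherical fields, the class used in \cite{GM}. Then every bounce satisfies
\be
S[\phi]\ge B_{\rm sph}-80\pi^2F^2r_h^6,\qquad F=\max_{0\le\chi\le\max|\phi|}\left[-V'(\chi)\right].
\label{sph}
\ee
To prove this, let $u_s(v)=u(v/s)$ be the rearrangement of $\phi_s$. Flatten its core to form the static spherical field $w_s(v)=u_s(\max(v,v_1))$. Outside the core $I=A$, so $w_s$ reproduces that part of the integrals in (\ref{PS}). Inside, flattening raises $\int V\,dv$ by at most $F\int_0^{v_1}v|u_s'|\,dv$. Using (\ref{maxs}),
\be
S[w_s]\le S[\phi_s]+16\pi^2\!\int_0^{v_1}\!\left(Fv|u_s'|-\tfrac12I^2u_s'^2\right)dv
\le S[\phi]+8\pi^2F^2\!\int_0^{v_1}\frac{v^2}{I^2}\,dv.
\ee
By (\ref{profile}), the last integral is at most $\frac23(\alpha v_1^3/8)^{1/2}<10$. As $s\to0$, only the tail $v>v_1/s$ of $u$ contributes to $w_s$, and $A^2(sv)/s\le A^2(v)$, so $K[w_s]$ and $\int|V(w_s)|$ tend to zero. As $s\to\infty$, $S[w_s]\to-\infty$. Thus $w_s$ is an admissible path, and (\ref{sph}) follows. When $-V'$ is bounded above, the error made by the Ansatz is $O(M^6)$, in an exponent of order $M$.

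\section{Higgs vacuum decay}

The potential used in \cite{GM} is $V=\frac14\lambda_{\rm eff}\phi^4$, with
\be
\lambda_{\rm eff}=\lambda_*+b\ln^2\frac{\phi}{M_p}+c\ln^4\frac{\phi}{M_p}.
\ee
For $b,c>0$, with or without a positive $\phi^6$ term, we may take $\Lambda=|\lambda_*|$. We assume $\Lambda\le0.02$; for comparison, a top mass of $173$ GeV corresponds to $\lambda_*=-0.013$ \cite{BGM}. The exponents (\ref{flat}) can only increase when $V$ increases. Comparison with the pure quartic potential therefore gives
\be
B_4\ge\frac{8\pi^2}{3\Lambda}>1315.
\ee

First we take this potential at face value. Suppose $M\le10^9M_p$, and that some bounce, of any shape, makes the branching ratio (\ref{branch}) exceed one. Its action must then be below $48$. The lower bound in (\ref{main}) increases with $B_3$, and by (\ref{simple}) it already exceeds $48$ at $B_3=50$. Hence $B_3<50$, and a second use of (\ref{simple}) gives
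\be
\frac{MS_3}{M_p^2}-2\;<\;B\;\le\;\frac{MS_3}{M_p^2}.
\label{window}
\ee
Throughout the window of rapid decay, the exponent is thus fixed by the flat bubble energy $S_3$. The black hole geometry, with all aspherical and time dependent bubbles allowed, changes $e^{-B}$ by less than a factor $e^2$ from its value in a flat heat bath. The rest of the enhancement over $e^{-B_4}$ is due to the temperature.

It is then necessary to include the effect of that temperature on the potential. We use the thermal mass approximation of \cite{Strumia}, and allow the mass to vary with radius. That is, we add $\frac12m^2(r)\phi^2$ to $V$, with
\be
m^2(r)=\kappa^2T^2\left(1+\sum_{n=1}^3\frac{a_n}{r^n}\right),\qquad a_n\ge0.
\ee
The choice $a_n=1$ is the profile of Page's approximation to $\langle\phi^2\rangle$ \cite{Page}.

The constant part of $m^2$ can be absorbed in $V$. Under the dilation, each remaining term acquires the coefficient $sr^{-n}=(r^{3-n}-r^{-n})/3v$, with $r$ as in (\ref{Q}). This is again positive, increasing and concave in $s$. So (\ref{maxs}) still holds, and no bounce lies below the pass. The extra terms are non-negative and can only raise the pass. The lower bound in (\ref{main}), computed with the constant mass, therefore applies to every bounce.

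For the potential $\frac12m^2\phi^2-\frac14\Lambda\phi^4$, the flat bubble energy is known to be $S_3\approx18.9\,m/\Lambda$ \cite{AV}. The standard model has $\kappa\approx0.35$ at $T\sim10^{11}$ GeV \cite{Strumia}, and we assume only $\kappa\ge0.3$. Then $B_3\ge5.66/\Lambda$ and $B_4\ge26.3/\Lambda$. Evaluating (\ref{h}) at $K=6.8/\Lambda$ gives, for every bounce and every seed mass,
\be
S[\phi]>\frac{4.5}{|\lambda_*|}\ge225.
\label{safe}
\ee
For $M\le10^9M_p$, the branching ratio (\ref{branch}) is then below $10^{-76}$.

\section{Conclusion}

We have shown that the seeded exponent is always within a factor $7/3$ of the smaller of two flat exponents, and that it approaches that exponent for both light and heavy seeds. No symmetry is assumed, so the result covers the aspherical bubbles of \cite{GLM} as well as any time dependent branch not excluded by \cite{BSS}. The static spherical Ansatz of Gregory and Moss is exactly optimal for thin walls in the range (\ref{thin}), and its error for thick walls is bounded by (\ref{sph}). For their Higgs potential, the numerical action can be replaced by (\ref{window}) in the window where decay beats evaporation. With a thermal mass, the order one coefficient in Strumia's argument has the explicit lower bound (\ref{safe}), valid for all bounces.

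These statements concern the leading exponent on a fixed background, for a hole in equilibrium with its radiation. They do not cover Planck mass seeds, and the prefactor in (\ref{branch}) remains the estimate of \cite{GM}. The number in (\ref{safe}) relies on the thermal mass approximation, although an improved thermal potential $V(\phi)$ can be inserted directly in (\ref{main}). We have not shown that the pass is always attained, nor found the best constant between $3/7$ and $0.57$. Finally, a hole evaporating into empty space requires complex saddle points \cite{SS}, to which our inequalities do not apply. Numerical results for a cubic potential find that decay stays exponentially suppressed in that case too \cite{GGL}, and a general proof is still lacking.

\end{document}
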